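\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,sectsty,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\Khi}{Kh_{symp,inv}}
\newcommand{\E}{\underline{E}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\gr}{\widetilde{gr}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}

\begin{document}
\allsectionsfont{\mdseries\itshape}
\sectionfont{\centering\mdseries\itshape}

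\title{The anti-diagonal filtration: degeneracy and its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seidel and Smith conjectured that their fixed-point symplectic Khovanov cohomology $\Khi(K)$ is isomorphic to $\HF(\Sigma(K)\#(S^2\times S^1))$. We disprove this. Among torus knots, the dimension of the first group is not bounded by any polynomial in the dimension of the second. We also characterize the knots that are $\rho$-degenerate in the sense of Tweedy, and extend his computation for two-bridge knots to all of them, a class that contains the quasi-alternating knots. Finally, we show that his invariant $r$ is not a concordance invariant. Coefficients are in $\Z/2$.
\end{abstract}

\section{INTRODUCTION}\label{sec:intro}

A bridge presentation of a knot $K\subset S^3$ lifts to a Heegaard diagram for the double branched cover $\Sigma(K)$, and the Heegaard surface carries a hyperelliptic involution. The tuples containing two points exchanged by this involution form a divisor $\nabla$ in the symmetric product, called the anti-diagonal. The Floer homology of the Heegaard tori in the complement of $\nabla$ is the invariant $\Khi(K)$ of Seidel and Smith \cite{SS}. Putting $\nabla$ back gives a spectral sequence converging to $\HF(\Sigma(K)\#(S^2\times S^1))$. As in \cite{SS}, we work throughout over $\F=\Z/2$.

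Tweedy \cite{T1,T2} proved that the pages are knot invariants. He also constructed a reduced spectral sequence, with pages $\E^k(K)$, converging to $\HF(\Sigma(K))$. Its generators have a grading $R$, and the filtration is $\rho=R-\gr$, where $\gr$ is the absolute Heegaard Floer grading. (We omit his underlines on $R$ and $\rho$.) A knot is \emph{$\rho$-degenerate} if
\begin{enumerate}[(i)]
\item the spectral sequence collapses at $\E^1$, and
\item $\rho$ is constant on each $\mathrm{Spin}^c$ summand of $\HF(\Sigma(K))$.
\end{enumerate}
Theorem 1.0.14 of \cite{T2} says that a two-bridge knot is $\rho$-degenerate, with $\HF(\Sigma(K))$ concentrated in the grading $R=\sigma(K)/2$. Conjecture 1.0.15 there asserts that all knots are $\rho$-degenerate. Its part (i) is the conjecture of Seidel and Smith that $\Khi(K)\cong\HF(\Sigma(K)\#(S^2\times S^1))$; see also the introduction of \cite{HLS}. To our knowledge it has remained open.

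Our first result shows that (i) fails. For odd $m\ge3$, let $N(m,q)$ be the number of solutions in nonnegative integers of
\[
4n_1+8n_2+\dots+2(m-1)n_{(m-1)/2}+mn_0\le q .
\]

\begin{thm}\label{thm:main}
Let $m\ge 3$ be odd, let $q\ge3$ be coprime to $2m$, and let $K$ be the torus knot $T(2m,q)$. Then
\[
\dim\Khi(K)=2\dim\E^1(K)\ge N(m,q)\qquad\text{and}\qquad \dim\HF(\Sigma(K))\le 15mq^2 .
\]
\end{thm}

\begin{cor}\label{cor:main}
Neither the reduced nor the unreduced spectral sequence collapses at its first page for $T(10,q)$, when $q>144000$ is coprime to $10$. Along the family $T(2m,2m+1)$ with $m$ odd, $\dim\Khi(K)$ is not bounded by any polynomial in $\dim\HF(\Sigma(K))$.
\end{cor}

Section \ref{sec:torus} contains the proof. We apply the Smith inequality of \cite{SS} to a period of the knot, and find a polynomial ring inside the Floer complex of the fixed set. The axis of the period becomes an extra puncture in the fixed set. This mechanism was used for symplectic Khovanov homology by Hendricks, Mak and Raghunath \cite{HMR}, whose work is the closest to ours; its combinatorial counterpart is in \cite{SZ}.

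To study (ii), we compactify the complement of $\nabla$ in another way, as the Jacobian of the Heegaard surface. Section \ref{sec:jac} extracts a second spectral sequence from this.

\begin{thm}\label{thm:jac}
For every knot $K$ and every $\s\in\mathrm{Spin}^c(\Sigma(K))$, there is a spectral sequence from $\E^1(K,\s)$ to one copy of $\F$ in the grading $R=\sigma(K)/2$. Its differentials lower $R$ by one and strictly lower $\rho$.
\end{thm}

This gives the two-bridge theorem its largest possible range.

\begin{thm}\label{thm:deg}
A knot $K$ is $\rho$-degenerate if and only if $\dim\E^1(K)=\det(K)$. In that case $\Sigma(K)$ is an L-space, and
\[
\dim\HF_{R=k}(\Sigma(K))=\begin{cases}\det(K)&\text{if }k=\sigma(K)/2,\\0&\text{otherwise.}\end{cases}
\]
\end{thm}

For example, $T(3,7)$ is not $\rho$-degenerate, since $\Sigma(2,3,7)$ is not an L-space. In the other direction, we can answer a question from Section 6.1 of \cite{T2}.

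\begin{cor}\label{cor:qa}
If the reduced Khovanov homology of $K$ has dimension $\det(K)$, and in particular if $K$ is quasi-alternating, then $K$ is $\rho$-degenerate and $\HF(\Sigma(K))$ lies in the grading $R=\sigma(K)/2$.
\end{cor}

The rank count behind this corollary is the one that Seidel and Smith indicate for alternating knots in the introduction of \cite{SS}. The value of the grading comes from Theorem \ref{thm:jac}.

Lastly, Tweedy defines $r(K)$ as the mean of the lowest and highest levels of $\rho$ on the spin summand of $\HF(\Sigma(K))$. Conjecture 1.0.12 of \cite{T2} predicts that $r$ is a concordance homomorphism. Section \ref{sec:conc} disproves this as well.

\begin{thm}\label{thm:conc}
The Montesinos knot $K$ with double branched cover $\Sigma(2,5,7)$ is ribbon, and $|r(K)|=1$.
\end{thm}

\section{FLOER HOMOLOGY AWAY FROM THE ANTI-DIAGONAL}\label{sec:back}

\subsection{Bridge diagrams}

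A \emph{bridge diagram} consists of the $2n$ distinct roots of a monic polynomial $P$ and two crossingless matchings $\sa_1,\dots,\sa_n$ and $\sbb_1,\dots,\sbb_n$ of these points in $\C$. The two matchings meet at nonzero angles, including at their endpoints. An isotopy of the plane carries any bridge diagram to the fork diagram of a plat, and this changes only the complex structure on the Heegaard surface. Put
\[
\Sh=\{(x,u):u^2=P(x)\},\qquad \iota(x,u)=(x,-u).
\]
The closed surface $\Sigma=\Sh\cup\{\pm\infty\}$ has genus $g=n-1$. The arcs lift to circles $\alpha_i$ and $\beta_i$.

Let $\nabla\subset\Sym^k(\Sh)$ consist of the divisors that contain $p+\iota p$ for some $p$, and let $W_k$ be its complement. The forms
\[
\eta_j=\sum_{i=1}^k x_i^j\,\frac{dx_i}{u_i}\qquad(0\le j<k)
\]
are holomorphic on $\Sym^k(\Sh)$. Up to sign, their wedge product is $\Omega=\prod_{i<j}(x_i-x_j)\prod_i dx_i/u_i$, which is nowhere zero on $W_k$ \cite{Man,T2}. Hence the $\eta_j$ trivialize $TW_k$.

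Floer homology in $W_k$ counts the Heegaard Floer strips that avoid $\pm\infty$ and $\nabla$. We use small generic perturbations of the standard complex structure, supported in a compact subset of $W_k$. We need the following facts from \cite{SS,T1,T2}.

First, $\Khi(K)$ is the Floer homology of $\T_\alpha=\prod\alpha_i$ and $\T_\beta=\prod\beta_i$ in $W_n$.

Second, suppose that the diagram is \emph{reducible}: the arcs $\sa_n$ and $\sbb_n$ share an endpoint that can be joined to infinity without crossing the other arcs. After $\alpha_n$ and $\beta_n$ are omitted, the points $\pm\infty$ lie in the same region. The Floer homology of the remaining tori in $W_g$ is $\E^1(K)$. For the plat closure of a braid $b$ with exponent sum $e$ and writhe $\mathrm{wr}$, the grading $R$ is the Maslov grading defined by $\Omega$, shifted by $(e-\mathrm{wr}-2g)/4$. The bigraded group $\E^1(K)$ is a knot invariant. A class $\phi\in\pi_2(\bx,\by)$ avoiding $\pm\infty$ satisfies
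\[
R(\bx)-R(\by)=\mu(\phi)+2\,\phi\cdot\nabla .
\]
In particular, the differentials on $\E^1$ and on later pages lower $R$ by at least three.

Third,
\begin{equation}\label{eq:double}
\dim\Khi(K)=2\dim\E^1(K).
\end{equation}
Corollary 1.0.6 of \cite{T2} proves this for the part of $\Khi(K)$ in torsion $\mathrm{Spin}^c$ structures, and there is no other part. Indeed, let $A$ and $B$ be the components containing $+\infty$ of the complements of all the $\alpha$ circles and of all the $\beta$ circles. Then $A-B$ generates the periodic domains. The two surfaces have the same Euler measure, and each has average multiplicity $1/2$ at every coordinate of a generator. So the first Chern class of every generator vanishes on $A-B$.

These statements extend to links with nonzero determinant \cite[Section 5]{T2}. We use that extension only for Theorem \ref{thm:conc}.

\subsection{Symplectic forms and localization}

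The next lemma is a variant of Perutz's construction \cite{Per}.

\begin{lem}\label{lem:psh}
There is a smooth exhausting strictly plurisubharmonic function $\psi$ on $W_k$ such that $\T_\alpha$ and $\T_\beta$ are exact Lagrangians for $-dd^c\psi$. If $\tau(x,u)=(-x,-u)$ preserves $\Sh$ and both tori, then $\psi$ can be chosen $\tau$-invariant.
\end{lem}

\begin{proof}
Let $f=|x|^2+|u|^2$. The function $F=\sum f(p_i)$ on $\Sym^k(\Sh)$ is continuous and strictly plurisubharmonic, and it is smooth off the diagonal. Richberg's theorem \cite[Chapter 3]{CE} gives a smooth strictly plurisubharmonic $F'$ with $|F'-F|<1$ and with $F'=F$ near the tori.

The variety $W_k$ is affine, being the complement of a divisor in a smooth affine variety. Choose a smooth plurisubharmonic exhaustion $H$ of it. Put $\psi=F'+\chi(H)$, where $\chi$ is convex, nondecreasing, unbounded, and zero on the values that $H$ takes near the tori. Average over $\tau$ if required.

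Near the tori we have $d^c\psi=\sum d^cf$, which restricts to a closed form on each torus. Its periods vanish, because $\iota$ preserves $d^cf$ and reverses each of the circles.
\end{proof}

We use the localization theorem in the following special case.

\begin{thm}[Theorem 1 of \cite{SS}]\label{thm:smith}
Let $M$ be a complex manifold with an exhausting strictly plurisubharmonic function $\psi$, and let $L_0,L_1$ be compact exact Lagrangians for $-dd^c\psi$. Let $\tau$ be a holomorphic involution preserving $\psi$, $L_0$ and $L_1$. Suppose that the normal bundle of $M^\tau$ has a complex trivialization in which the normal bundles of $L_i^\tau\subset L_i$ define nullhomotopic maps $L_i^\tau\to GL_k(\C)/GL_k(\R)$. Then
\[
\dim HF(L_0,L_1)\ge\dim HF(L_0^\tau,L_1^\tau).
\]
\end{thm}

The hypothesis supplies a stable normal trivialization in the sense of \cite[Definition 18]{SS}, since $GL_k(\C)/GL_k(\R)$ retracts onto $U(k)/O(k)$.

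\section{TORUS KNOTS}\label{sec:torus}

In this section $m$ and $q$ are as in Theorem \ref{thm:main}.

\subsection{A periodic bridge diagram}

Parametrize the universal cover of the annulus $1\le|y|\le2$ by
\[
y=2^{h/q}e^{2\pi\sqrt{-1}\,\theta/m},\qquad(\theta,h)\in\R\times[0,q].
\]
For $i,j\in\Z/m$, let $\sa'_i$ be the radial arc $\theta=i$ and let $\sbb'_j$ be the spiral $\theta+h=j$. Both families match the same $2m$ points. Let $Q$ be the monic polynomial with these roots.

Pulling back by $y=x^2$ gives a bridge diagram with $n=2m$ and $P(x)=Q(x^2)$. The knot it presents lies on the boundary of a thickened annulus, running $2m$ times in the meridional direction and $q$ times in the longitudinal direction. So it is $T(2m,q)$ or its mirror image. Reversing the spirals gives the other one, and the argument below applies to both.

The involution $\tau(x,u)=(-x,-u)$ acts freely on $\Sh$ and preserves both tori. With $v=xu$, the quotient is the curve $v^2=yQ(y)$. Let $S'$ be this curve with the point $y=0$ removed. Let $W'\subset\Sym^m(S')$ be the complement of the anti-diagonal $\nabla'$ of $(y,v)\mapsto(y,-v)$. The arcs $\sa'_i$ and $\sbb'_j$ lift to circles in $S'$, which define tori $\T'_\alpha$ and $\T'_\beta$ in $W'$. Write $C$ for their Floer complex in $W'$.

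\begin{prop}\label{prop:smith}
$\dim\Khi(T(2m,q))\ge\dim H(C)$.
\end{prop}

\begin{proof}
A $\tau$-invariant divisor is a sum of $m$ orbits. It lies on $\nabla$ exactly when two of its orbits are exchanged by $\iota$, or when one of them is $\{(0,\pm u)\}$. Hence $W_{2m}^\tau=W'$, and the fixed parts of the tori are $\T'_\alpha$ and $\T'_\beta$.

Since $\tau^*\eta_j=(-1)^j\eta_j$, the $m$ forms with $j$ odd trivialize the normal bundle of $W'$. Consider a point $\sum(p_i+\tau p_i)$ of $\T'_\alpha$. Its normal space in $\T_\alpha$ is spanned by the vectors $(\xi_i,-\tau_*\xi_i)$, where $\xi_i$ is tangent to the circle at $p_i$. For odd $j$, the value of $\eta_j$ on the $i$th vector is $2x_i^j\,(dx/u)(\xi_i)$. Applying $\iota$ to the $i$th orbit only changes the sign of these values, so it does not change the real span. The map $\T'_\alpha\to GL_m(\C)/GL_m(\R)$ therefore factors through the cube $\prod\sa'_i$, and is nullhomotopic. The same holds for $\T'_\beta$. Now apply Lemma \ref{lem:psh} and Theorem \ref{thm:smith}.
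\end{proof}

\subsection{The complex of the fixed set}

An \emph{affine permutation} is a bijection $w:\Z\to\Z$ with $w(i+m)=w(i)+m$. We do not normalize $\sum w(i)$. An \emph{inversion} is a pair $t=(i,i')$ with $i<i'$ and $w(i)>w(i')$, taken modulo simultaneous translation by $m$. We also write $t$ for the periodic transposition of $i$ and $i'$. The length $\ell(w)$ is the number of inversions. Call an inversion a \emph{cover} if $\ell(wt)=\ell(w)-1$. By the usual description of the Bruhat order \cite[Section 8.3]{BB}, this happens exactly when the interior of the rectangle
\[
[i,i']\times[w(i'),w(i)]
\]
contains no point of the graph of $wt$.

Let $\N$ be the vector space with basis $\{A_w\}$ indexed by affine permutations. A \emph{coloring} is a function $\epsilon:\Z/m\to\{+,-\}$. For each coloring, set
\[
\delta_\epsilon A_w=\sum A_{wt},
\]
where the sum runs over the covers $t=(i,i')$ with $\epsilon(i)=\epsilon(i')$. Operators of this kind occur in the topology of real flag manifolds; see \cite{CK}.

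The polynomial $yQ(y)$ has $m+1$ zeros in the closed unit disk, and this number is even. So $S'$ has two disjoint sheets over the open annulus, which we call $+$ and $-$.

In the coordinates $(\theta,\theta+h)$, the arcs form the integer grid in the strip $0\le h\le q$. A generator of $C$ projects to the graph of an affine permutation $w$ with $0\le w(i)-i\le q$. Call the column $i$ \emph{interior} if both inequalities are strict. The other columns contain branch points. Thus a generator consists of such a $w$ and a choice of sheet for each interior column, modulo $m$.

Define $\Phi:C\to\bigoplus_\epsilon(\N,\delta_\epsilon)$ as follows. A generator $\bx$ over $w$ is sent to the sum of the copies of $A_w$ indexed by the colorings that agree with $\bx$ on its interior columns.

\begin{lem}\label{lem:rect}
After replacing $C$ by its dual if necessary, $\Phi$ is injective and intertwines the differential of $C$ with $\bigoplus\delta_\epsilon$.
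\end{lem}

\begin{proof}
Distinct generators have nonzero images with disjoint supports, so $\Phi$ is injective.

Two regions of the diagram on $S'$ contain the punctures $y=0$ and $y=\infty$. All the others are lifts of unit squares of the grid, so the diagram is nice. By \cite[Theorems 3.3 and 3.4]{SW}, the classes of index one that avoid the punctures and have holomorphic representatives are the empty embedded squares, each counted once. There are no bigons, since every domain has Euler measure zero.

At a branch point, two opposite quadrants belong to a punctured region. An embedded square can therefore meet a branch point only at a corner. It lies on one sheet, and it is the image of a grid rectangle. Such a square joins generators over $w$ and $wt$, for an inversion $t$ of $w$. The direction is the same for all squares, and after dualizing we may assume that it is from $w$ to $wt$.

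We next decide which of these strips lie in $W'$. The two moving points are on the same sheet, so they never form a conjugate pair. Suppose that the projection of a stationary coordinate lies inside the rectangle. If the coordinate is on the same sheet, the square is not empty. If it is on the other sheet, a moving point passes through its conjugate, and the strip meets $\nabla'$. Also, the square is embedded exactly when one side of the rectangle is shorter than $m$, that is, when no translate of a corner lies inside it. So the strips counted in $W'$ are precisely the lifts of the rectangles associated with covers.

Fix a generator $\bx$ over $w$, a cover $t=(i,i')$ and a sheet $c$. The lift to the sheet $c$ starts at $\bx$ exactly when each of the columns $i$ and $i'$ either has color $c$ or is not interior. At the end of the strip both columns are interior and have color $c$. Summing over $c$ and applying $\Phi$, we obtain the copies of $A_{wt}$ indexed by the colorings that agree with $\bx$ and satisfy $\epsilon(i)=\epsilon(i')$. This is also the contribution of $t$ to $(\bigoplus\delta_\epsilon)\Phi(\bx)$.
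\end{proof}

\subsection{A polynomial ring of classes}

Make $\N$ into the extended affine nil-Coxeter algebra: $A_{w'}A_w=A_{w'w}$ if lengths add, and the product is zero otherwise. Let $s_i$ be the simple reflections, and let $\pi(i)=i+1$. The following rule is a colored form of the Leibniz rule for strands algebras \cite{LOT}.

\begin{lem}\label{lem:leibniz}
$\delta_\epsilon(A_{w'}A_w)=\delta_{\epsilon\circ w^{-1}}(A_{w'})\,A_w+A_{w'}\,\delta_\epsilon(A_w)$.
\end{lem}

\begin{proof}
Draw a word in the $s_i$ and $\pi^{\pm1}$ as a periodic wiring diagram, and give the wire starting at $i$ the color $\epsilon(i)$. Sum, in $\N$, the words obtained by deleting one crossing between wires of equal color. This operation on words satisfies the stated rule. In a reduced word for $w$ the crossings correspond to the inversions, so the result is $\delta_\epsilon A_w$.

It remains to check that the operation respects the defining relations of $\N$. Each relation other than $A_{s_i}^2=0$ equates two reduced words for one permutation, and so is respected. The two crossings of $s_is_i$ involve the same two wires, so their contributions cancel.
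\end{proof}

For a nonempty subset $I\subset\Z/m$, let $w_I$ fix the integers whose residues are not in $I$, and send each other integer to the next integer whose residue is in $I$. For $0\le k<m$, put
\[
h_k=\sum_{|I|=m-k}A_{w_I}.
\]
The permutation $\pi^{-1}w_I$ is the cyclically decreasing product of the $s_{c-1}$ with $c\notin I$. Thus $h_k=A_\pi\mathbf h_k$, where $\mathbf h_k$ is the sum of the cyclically decreasing elements of length $k$. The element $\mathbf h_k$ commutes with $A_\pi$.

Call $w$ \emph{Grassmannian} if $w(1)<\dots<w(m)$. We use two results of Lam \cite{Lam}.
\begin{enumerate}[(a)]
\item The elements $\mathbf h_k$ commute with one another.
\item Let $\lambda$ run over the partitions of $d$ with parts less than $m$, and let $w$ run over the Grassmannian elements of length $d$ in the group generated by the $s_i$. The coefficients of $A_w$ in $\mathbf h_{\lambda_1}\mathbf h_{\lambda_2}\cdots$ form a square matrix, which is unitriangular for suitable orderings.
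\end{enumerate}
Statement (b) is the triangularity of affine Schur functions with respect to monomials. Lam uses cosets on the other side. The anti-automorphism $A_{s_i}\mapsto A_{s_{-i}}$ fixes each $\mathbf h_k$ and exchanges the two conventions.

Let $\N^+$ be the span of the $A_w$ with $w(i)\ge i$ for all $i$. It is a subalgebra preserved by each $\delta_\epsilon$. By (a), there is a ring homomorphism
\[
\mathcal P=\F[h_0,\dots,h_{m-1}]\longrightarrow\N^+ .
\]
Give $\mathcal P$ the derivation $\delta h_k=k\,h_{k-1}$, with $\delta h_0=0$.

\begin{lem}\label{lem:poly}
For every coloring $\epsilon$, this homomorphism intertwines $\delta$ and $\delta_\epsilon$.
\end{lem}

\begin{proof}
The inversions of $w_I$ are the pairs $(i,c)$, where $c\notin I$ and $i$ is the element of $I$ preceding $c$. Each is a cover, with $w_It=w_{I\cup\{c\}}$. So if $|I'|=m-k+1$, the coefficient of $A_{w_{I'}}$ in $\delta_\epsilon h_k$ counts the elements of $I'$ that have the same color as their cyclic predecessor in $I'$. The color changes an even number of times around the cycle. Hence this coefficient is congruent to $m-k+1\equiv k$ modulo $2$.

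This proves the claim for the generators, for all colorings at once. Lemma \ref{lem:leibniz} extends it to products by induction.
\end{proof}

Let $\epsilon_0(i)=(-1)^i$ for $1\le i\le m$. Let $\mathcal G$ be the quotient of $\N^+$ by the span of the non-Grassmannian $A_w$.

\begin{lem}\label{lem:grass}
The operator $\delta_{\epsilon_0}$ descends to $\mathcal G$, and $(\mathcal P,\delta)\to(\mathcal G,\delta_{\epsilon_0})$ is an isomorphism.
\end{lem}

\begin{proof}
The non-Grassmannian basis elements span $\sum_{i=1}^{m-1}\N A_{s_i}$. For these $i$ we have $\delta_{\epsilon_0}A_{s_i}=0$, so Lemma \ref{lem:leibniz} shows that the span is preserved.

A monomial of degree $j$ in $\mathcal P$ maps to $A_\pi^j\mathbf h_{\lambda_1}\mathbf h_{\lambda_2}\cdots$. It is supported on permutations with $\sum_{i=1}^m(w(i)-i)=mj$. By (b), the images in $\mathcal G$ of the $\binom{j+m-1}{m-1}$ monomials of degree $j$ are independent.

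A basis element in this part of $\mathcal G$ is determined by the set $\{w(1),\dots,w(m)\}$. These sets are exactly those of the form $\{c+mk_c:1\le c\le m\}$, with $k_c\ge0$ and $\sum k_c=j$. There are $\binom{j+m-1}{m-1}$ of them, so the map is bijective. It intertwines the operators by Lemma \ref{lem:poly}.
\end{proof}

\begin{prop}\label{prop:lower}
$\dim H(C)\ge N(m,q)$.
\end{prop}

\begin{proof}
Give $h_k$ the weight $k+1$. There are $N(m,q)$ monomials of weight at most $q$ in
\[
h_1^2,\ h_3^2,\ \dots,\ h_{m-2}^2,\ h_{m-1}.
\]
Each is a cycle in $\mathcal P$. They are independent in homology, because every boundary lies in the ideal $(h_0,h_2,\dots,h_{m-3})$.

Let $z$ be one of these monomials. The permutations occurring in $h_k$ satisfy $0\le w(i)-i\le k+1$, so those occurring in $z$ satisfy $0\le w(i)-i\le q$. Let $\tilde z\in C$ be the sum of all generators lying over the permutations that occur in $z$. Every component of $\Phi(\tilde z)$ equals $z$. Lemmas \ref{lem:rect} and \ref{lem:poly} then show that $\tilde z$ is a cycle.

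Take the $\epsilon_0$ component of $\Phi$, project to $\mathcal G$, and apply Lemma \ref{lem:grass}. The result is a chain map $C\to\mathcal P$ sending $\tilde z$ to $z$. So the classes of the cycles $\tilde z$ are independent.
\end{proof}

\subsection{Comparison with Heegaard Floer homology}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion follows from \eqref{eq:double} and Propositions \ref{prop:smith} and \ref{prop:lower}.

The double branched cover is the Brieskorn manifold with exponents $(2,2m,q)$. It is Seifert fibered over $S^2$, with multiplicities $(p_1,p_2,p_3)=(m,q,q)$ and Euler number $\pm1/(mq)$ \cite{NR}. Write it as a filling of the product of a pair of pants with $S^1$ along slopes $p_i\lambda_i+k_i\nu$. Here $\nu$ is the fiber and the $\lambda_i$ bound a section. We may arrange that $0<k_1<p_1$ and $-p_2<k_2<0$. Then $|k_3/q|<1+1/(mq)$, so $|k_i|\le p_i$ for all $i$.

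For a manifold with one torus boundary component, let $d(\gamma)$ be the dimension of $\HF$ of the filling along $\gamma$. The surgery exact triangle gives $d(\gamma+\gamma')\le d(\gamma)+d(\gamma')$ for slopes at distance one. Induction on the Farey tessellation yields
\[
d(p\lambda+k\nu)\le p\,d(\lambda)+|k|\,d(\nu).
\]
Apply this to the three boundary tori in turn. Filling $0$, $1$, $2$ or $3$ of them along $\nu$, and the rest along the $\lambda_i$, gives $S^2\times S^1$, $S^3$, $S^2\times S^1$ or $\#^2(S^2\times S^1)$. Therefore
\[
\dim\HF(\Sigma(K))\le(2+3\cdot1+3\cdot2+4)\,p_1p_2p_3=15mq^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The number $N(5,q)$ is at least the volume $q^3/960$ of the simplex defining it. Collapse of either spectral sequence would force $N(5,q)\le150q^2$, which is false for $q>144000$.

The number $N(m,2m+1)$ is at least the number of partitions of $(m-1)/2$. This grows faster than any power of $m$, whereas $15m(2m+1)^2$ is cubic.
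\end{proof}

\section{THE JACOBIAN AND $\rho$-DEGENERACY}\label{sec:jac}

\subsection{A second spectral sequence}

Fix a reducible fork diagram, coming from a braid $b$, for a link with nonzero determinant. In this section $\T_\alpha$ and $\T_\beta$ are the reduced tori in $W_g$.

We recall some classical facts; see \cite{Mum}. Let $J=\mathrm{Pic}^g(\Sigma)$. The special divisors of degree $g$ on a hyperelliptic curve form the closure of $\nabla$. The Abel--Jacobi map $\Sym^g(\Sigma)\to J$ contracts this closure to a subvariety $Z$ of complex codimension two, and is an isomorphism elsewhere. The images $\Theta_\pm$ of $\{\pm\infty\}\times\Sym^{g-1}(\Sigma)$ are theta divisors containing $Z$. Consequently
\[
W_g=J\setminus(\Theta_+\cup\Theta_-).
\]
The forms $x^jdx/u$ with $j<g$ are a basis of the holomorphic differentials on $\Sigma$. So $\Omega$ extends to a translation-invariant volume form on $J$.

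Let $\vartheta_\pm$ be sections defining $\Theta_\pm$, and use metrics of translation-invariant curvature. Then $\psi_0=-\log\|\vartheta_+\vartheta_-\|^2$ is an exhausting potential on $W_g$ for a flat K\"ahler form $\omega_0$. This form is a multiple of the intersection form on $V=H_1(\Sigma;\R)$.

Choose a constant $c$ with $\psi_0<c-2$ on the tori. Take $\psi$ from Lemma \ref{lem:psh}, and scale it so that $|\psi|<1$ on $\{\psi_0\le c+3\}$. On that set, replace $\psi_0$ by a regularized maximum of $\psi_0$ and $c+\psi$. The new potential equals $c+\psi$ near the tori and $\psi_0$ near the boundary of the set. It defines a K\"ahler form $\omega$ on $J$, cohomologous to $\omega_0$, for which both tori are Lagrangian.

The fundamental groups of the tori inject into $\pi_1(J)$ as transverse sublattices. So there is no bubbling, and two generators are joined by at most one homotopy class of strips. Such a class exists exactly when they determine the same $\mathrm{Spin}^c$ structure. We obtain Floer homology groups $HF_J(\s)$, graded by $R$ and invariant under Hamiltonian isotopy.

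\begin{lem}\label{lem:ss}
There is a spectral sequence from $\E^1(\s)$ to $HF_J(\s)$ whose differentials lower $R$ by one and strictly lower $\rho$.
\end{lem}

\begin{proof}
Let $\phi$ be a class of strips in $J$ from $\bx$ to $\by$. It has a representative disjoint from $Z$, which lifts to $\Sym^g(\Sigma)$ with the same Maslov index. Since $\pm\infty$ lie in one region,
\[
\phi\cdot\Theta_+=n_{+\infty}(\phi)=n_{-\infty}(\phi)=\phi\cdot\Theta_- .
\]
We have $R(\bx)-R(\by)=\mu(\phi)$, because $\Omega$ extends over $J$. We also have $\gr(\bx)-\gr(\by)=\mu(\phi)-2n_{+\infty}(\phi)$. Thus
\[
\rho(\bx)-\rho(\by)=2\,\phi\cdot\Theta_+ .
\]
For a holomorphic strip this number is nonnegative, and it vanishes exactly when the strip lies in $W_g$. So $\rho$ filters the Floer complex in $J$, and the associated graded complex computes $\E^1$.
\end{proof}

\begin{lem}\label{lem:linear}
Each $HF_J(\s)$ is one-dimensional, and its grading $f(b)$ does not depend on $\s$.
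\end{lem}

\begin{proof}
In a fork diagram the roots of $P$ are real, and $P\le0$ on every $\sa_i$. Hence all the $\eta_j$ are imaginary on $\T_\alpha$. So $\T_\alpha$ is an affine subtorus of $J$, parallel to the Lagrangian subspace $\Lambda\subset V$ spanned by the $\alpha_i$.

Call a closed two-form \emph{adapted} to a torus if it is cohomologous to $\omega_0$, tames the complex structure and vanishes on the torus. Adapted forms make up a convex set, which is nonempty by the construction above. Moser's argument, along the segment from an adapted form to $\omega_0$, carries the torus to an $\omega_0$-Lagrangian. It depends smoothly on parameters. Let $\varphi:(J,\omega)\to(J,\omega_0)$ be the symplectomorphism obtained in this way from $\omega$.

The segment from $\omega_0$ to $\omega$ consists of forms adapted to $\T_\alpha$. Therefore $\varphi(\T_\alpha)$ is Lagrangian isotopic to $\T_\alpha$.

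The braid gives a loop of Jacobians $J_t$, and tori $\T_t\subset J_t$ running from $\T_\alpha$ to $\T_\beta$. Taming is an open condition, so an adapted form at one value of $t$ can be transported to nearby values. By convexity and a partition of unity, there is a smooth family of adapted forms from $\omega_0$ at $t=0$ to $\omega$ at $t=1$. Apply Moser's argument to this family. Then identify the flat symplectic tori $J_t$ with $J_1$ by affine maps, using the Gauss--Manin connection. The result is a Lagrangian isotopy from an affine torus parallel to $b\Lambda$ to $\varphi(\T_\beta)$.

Composing with translations cancels the flux of both isotopies and makes them Hamiltonian. So $HF_J$ is the Floer homology of two transverse affine tori. These meet once in each class $\s$, and all their intersection points have the same grading.
\end{proof}

\subsection{The signature}

The grading of $\T_\beta$ used to define $R$ is obtained from that of $\T_\alpha$ by continuation along the braid. Indeed, the winding numbers in the formula for $R$ in \cite[Section 3.4]{T2} are measured from the boundary of the disk, which the braid fixes. The same continuation makes the braid group act on the graded Lagrangian subspaces of $V$. All the isotopies in the last proof pass through totally real tori, so they carry gradings along. Writing $\widetilde\Lambda$ for $\Lambda$ with its grading, we obtain
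\[
f(b)=\mu(\widetilde\Lambda,b\widetilde\Lambda)+\tfrac14(e-\mathrm{wr}-2g),
\]
where $\mu$ is the absolute Maslov index.

In the conventions of \cite{T2}, the plat closure of $\sigma_2^3$ is the left-handed trefoil, with signature $2$. Thus $\sigma_i$ is a negative crossing when its two strands are oriented in the same direction, and a positive crossing otherwise. Every knot is the plat closure of a braid in some $B_{2n-1}\subset B_{2n}$, and such braids give reducible diagrams.

\begin{lem}\label{lem:sig}
If the plat closure of $b\in B_{2n-1}\subset B_{2n}$ is a knot $K$, then $f(b)=\sigma(K)/2$.
\end{lem}

\begin{proof}
For the unknot, $\E^1$ lies in the grading $R=0$ by \cite{T2}. So $f(b)=0$ by Lemma \ref{lem:ss}. It now suffices to show that $f$ and $\sigma/2$ change in the same way when a letter $\sigma_i^{-1}$ is replaced by $\sigma_i$.

The generator $\sigma_i$ acts on $V$ by the value at $t=1$ of a path of transvections $\xi\mapsto\xi\pm t\langle\xi,\gamma_i\rangle\gamma_i$. On graded Lagrangians, it acts by continuation along this path followed by a shift. The shift is independent of $i$, since the generators are conjugate. To determine it, insert $\sigma_1$ next to the standard arcs in a plat for the unknot. This changes neither $f$ nor $e-\mathrm{wr}$, and the path for $\sigma_1$ fixes $\Lambda$. So the shift is zero.

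Replacing $\sigma_i^{-1}$ by $\sigma_i$ therefore moves $b\widetilde\Lambda$ along a path $\Lambda_t$, $-1\le t\le1$, given by these transvections. Let $D(t)$ be the determinant of the intersection pairing between $\Lambda$ and $\Lambda_t$, in the bases coming from the $\alpha_j$. It is affine in $t$, because the matrix changes by a multiple of a matrix of rank at most one. For $t=-1,0,1$, the number $|D(t)|$ is the determinant of the plat with $\sigma_i^t$ in that position.

If $D$ does not change sign, $\mu$ is unchanged. Otherwise there is one regular crossing, and $\mu$ jumps by $1$ or $-1$. The crossing form is a fixed sign times a square, so the jump is the same for all braids and all $n$. The plats of $\sigma_2^{-1}$ and $\sigma_2$ in $B_4$ are unknots, with $\frac14(e-\mathrm{wr}-2g)$ equal to $-1$ and $0$. Hence the jump is $-1$.

We use two standard facts \cite{Mur}. Changing a negative crossing to a positive one changes $\sigma/2$ by $0$ or $-1$. Also, $\det(K)\equiv(-1)^{\sigma(K)/2}\pmod4$.

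Suppose first that the two strands have opposite directions. The plat for $t=0$ is a knot, so $D(0)$ is odd and $D(1)\equiv D(-1)\pmod4$. The crossing changes from negative to positive. So $\sigma/2$ falls by one if $D$ changes sign, and is otherwise unchanged. Since $e-\mathrm{wr}$ is unchanged, $f$ does the same.

Suppose instead that the strands have the same direction. The plat for $t=0$ has two components, so $D(0)$ is even and $D(1)\equiv-D(-1)\pmod4$. The crossing changes from positive to negative. So $\sigma/2$ is unchanged if $D$ changes sign, and otherwise rises by one. Since $e-\mathrm{wr}$ rises by $4$, again $f$ does the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jac}]
Combine Lemmas \ref{lem:ss}, \ref{lem:linear} and \ref{lem:sig}.
\end{proof}

\subsection{Degeneracy}

\begin{proof}[Proof of Theorem \ref{thm:deg}]
Suppose that $K$ is $\rho$-degenerate. Then $\rho$ is constant on each $\E^1(K,\s)$, so the spectral sequence of Theorem \ref{thm:jac} collapses. Hence $\E^1(K,\s)=\HF(\Sigma(K),\s)$ is one-dimensional and lies in the grading $R=\sigma(K)/2$.

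Conversely, suppose that $\dim\E^1(K)=\det(K)$. Each of the $\det(K)$ summands $\E^1(K,\s)$ is nonzero by Theorem \ref{thm:jac}. So each is one-dimensional, and both (i) and (ii) hold.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qa}]
We have
\[
2\det(K)\le2\dim\E^1(K)=\dim\Khi(K)\le\dim Kh_{symp}(K)\le\dim Kh(K)=2\dim\widetilde{Kh}(K).
\]
The second inequality is the Smith inequality of \cite[Section 4]{SS}. The third comes from the spectral sequence of \cite[Proposition 7.3]{Rez}; compare the exact triangle of \cite{AS}. The last equality is from \cite{Sh}. Quasi-alternating links satisfy $\dim\widetilde{Kh}=\det$ \cite{MO}. Now apply Theorem \ref{thm:deg}.
\end{proof}

\begin{rmk}\label{rmk:links}
The same inequalities, together with Lemmas \ref{lem:ss} and \ref{lem:linear}, show that $\E^1$ of a quasi-alternating link lies in a single $R$-grading.
\end{rmk}

\section{CONCORDANCE}\label{sec:conc}

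\subsection{Rational tangle replacements}

Consider a reducible diagram in which a disk $\Delta$ is disjoint from $\sbb_1,\dots,\sbb_{g-1}$ and from the path joining the common endpoint of the omitted arcs to infinity. Suppose that $\Delta$ contains the three remaining branch points. Its preimage $T\subset\Sh$ is a torus with one hole.

Arcs in $\Delta$ joining two of the three points correspond to slopes $s$ on $T$. Using these arcs as $\sbb_g$ produces all the rational fillings of a fixed tangle. Let $H(s)$ be the resulting Floer homology in $W_g$.

\begin{lem}\label{lem:farey}
Let $s_0$ and $s_1$ be slopes at distance one. If each of $H(s_0)$ and $H(s_1)$ lies in a single $R$-grading, then every $H(s)$ lies in at most two.
\end{lem}

\begin{proof}
We first check that the proof of the surgery exact triangle in \cite[Theorem 4.5]{OS} works in $W_g$, for any three slopes at pairwise distance one. Take all parallel copies of curves to be small Hamiltonian translates. The tori are then exact as in Lemma \ref{lem:psh}. Count only the polygons that avoid $\nabla$. Intersections with $\nabla$ are nonnegative and additive, so the associativity relations persist.

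That proof has two further inputs. One is a computation in the diagrams that do not involve the $\alpha$ circles. There, a domain avoiding the basepoint is supported in $T$ and in neighborhoods of $\beta_1,\dots,\beta_{g-1}$, with one coordinate in each piece. The pieces have disjoint projections to $\C$, so these polygons avoid $\nabla$ and the computation is unchanged. The other input is that the map to a parallel copy is an isomorphism. Its leading term counts thin triangles, which also avoid $\nabla$. So the exact triangle holds in $W_g$.

Each map in the triangle counts triangles with one corner at a fixed generator. That generator consists of the top intersection points for the parallel copies of $\beta_1,\dots,\beta_{g-1}$, and the intersection point of two curves in $T$. The factor $\prod_{i<g}(x_i-x_g)$ of $\Omega$ has a logarithm for $x_g\in\Delta$. Thus the map is homogeneous, and its degree is given by the index of that point in $T$ with respect to $dx/u$. This form is homotopic on $T$ to a translation-invariant one, so we may compute with straight lines.

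The slope $s$ lies in one of the two closed intervals bounded by $s_0$ and $s_1$. Grade the lines in that interval by angles varying continuously across it. Consider two slopes in the interval at distance one, together with their mediant. The two maps adjacent to the mediant have the same index $d\in\{0,1\}$, and the third has index $1-d$. The three indices sum to $1$, because the triple product of the three generators is the unit. Hence $d=0$.

It follows that the gradings supporting $H$ at the mediant are among those supporting $H$ at the two given slopes. The lemma follows by induction, since $s$ is reached from $s_0$ and $s_1$ by taking mediants.
\end{proof}

\subsection{A ribbon knot with $r\ne0$}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
We first recall why $K$ is ribbon; compare \cite{CH}. Up to orientation, $\Sigma(2,5,7)$ is an integral surgery on Mazur's link with framing zero on one component \cite[Theorem 2]{AK}. This is a two-bridge link \cite{Yam}, so it is strongly invertible and has unknotted components. By the Montesinos trick, the zero surgery is the double branched cover of the two-component unlink, and the second surgery corresponds to one band move. Thus $\Sigma(2,5,7)$ is the double branched cover of a ribbon knot. The only knots with this cover are $T(5,7)$, the Montesinos knot $K$ and their mirror images; see \cite{JP}. Since $T(5,7)$ is not slice, $K$ is ribbon. In particular, $\sigma(K)=0$.

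Choose a bridge position in which the rational tangle of $K$ with denominator $7$ is formed by two of the lower bridges. Put the point at infinity next to one of its endpoints. This is the setting of Lemma \ref{lem:farey}. Replacing the tangle by the $0$ tangle gives a two-bridge link with nonzero determinant. Replacing it by the $\infty$ tangle gives a connected sum of two-bridge links with determinant $10$. Both are quasi-alternating. By Remark \ref{rmk:links} and Lemma \ref{lem:farey}, $\E^1(K)$ lies in at most two $R$-gradings.

Mirroring changes only the sign of $r$ \cite[Corollary 1.0.11]{T2}, so we may assume that $\Sigma(K)=-\Sigma(2,5,7)$. In N\'emethi's algorithm \cite{Nem}, the increments of the $\tau$-function are
\[
1+k-\lceil k/2\rceil-\lceil k/5\rceil-\lceil2k/7\rceil\qquad(k\ge0).
\]
Their nonzero values are $1,-1,1,-1$ at $k=0,1,10,11$, and are positive thereafter. The correction term vanishes because $K$ is slice. So $HF^+(\Sigma(K))$ is the sum of a tower starting in degree zero and $\F^2$ in degree zero. Therefore
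\[
\HF(\Sigma(K))=\F^3_{(0)}\oplus\F^2_{(1)} .
\]

In particular $\dim\E^1(K)>1$, and the spectral sequence of Theorem \ref{thm:jac} has a nonzero differential. The two gradings supporting $\E^1(K)$ are thus adjacent, and one of them is $0$. The anti-diagonal differentials lower $R$ by at least three, so they vanish and $\E^1(K)=\HF(\Sigma(K))$.

The function $\rho=R-\gr$ is constant modulo $2$. It is even, since the Euler characteristics with respect to $R$ and $\gr$ both equal $1$. So the classes with $\gr=0$ have $R=0$ and $\rho=0$. The classes with $\gr=1$ all have $R=1$ or all have $R=-1$. In the first case $\rho$ would be constant, contradicting the existence of a nonzero differential in Theorem \ref{thm:jac}. Hence $R=-1$ and $\rho=-2$ on these classes. The extreme levels of $\rho$ are $0$ and $-2$, and $r(K)=-1$.
\end{proof}

\section{FUTURE DIRECTIONS}

\subsection{Other coefficients}
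Our results are proved over $\Z/2$, the setting of the conjecture of Seidel and Smith, whereas \cite{T2} allows any field. We have not determined whether (i) fails in other characteristics. The localization theorem for actions of odd prime order due to Bao, Lawson and Mak \cite{BLM} suggests an approach in positive characteristic. Our method gives no information about (i) over $\mathbb Q$.

\subsection{Small examples}
We have made no attempt to optimize the constants in Theorem \ref{thm:main}, and we do not know the smallest knot for which (i) fails. We also do not know whether (i) can fail when $\Sigma(K)$ is an L-space. If it cannot, Theorem \ref{thm:deg} would identify the $\rho$-degenerate knots with those whose double branched covers are L-spaces.

\end{document}
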